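\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\p}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf 0}
\newcommand{\mB}{\mathcal B}
\newcommand{\mK}{\mathcal K}
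\newcommand{\mN}{\mathcal N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Meissner States by Contraction]
{Meissner States of Type II Superconductors:\\
Existence and Convergence by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Ginzburg-Landau system, Meissner state, superheating field,
curl system, singular perturbation, contraction mapping}

\subjclass[2020]{35Q56, 82D55, 35B25, 35J57}

\begin{abstract}
We study Meissner states of a superconductor in a bounded domain of $\R^3$,
on whose boundary the tangential magnetic field is prescribed and is smaller
than $\sqrt{5/18}$. X.-B.~Pan proved that, for small penetration length $\lam$
and large Ginzburg-Landau parameter $\ka$, there is a unique Meissner solution
in the region where the energy is convex, and that it converges uniformly as
$\ka\to\infty$ to a solution of a semilinear curl system. We give a short proof
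by two applications of the contraction principle. The first produces the
limiting solution from an explicit boundary layer. The second produces the
Meissner solution and its convergence together. Only linear elliptic theory is
quoted. The proof also yields an algebraic rate of convergence in a H\"older
norm, and it needs no assumption on the topology of the domain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Problems and motivations}

\subsubsection{The boundary value problem for Meissner states}

A superconductor is in a Meissner state when its order parameter has no zeros
and the phase can be absorbed into the magnetic potential. A sample
$\Om\subset\R^3$ in such a state is described by the modulus $f$ of the order
parameter and by a vector field $\bA$. If the tangential component $\mB_T$ of
the magnetic field is given on the surface, the Ginzburg-Landau equations
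become (see \cite{C,P})
\begin{equation}\label{eqfA}
\left\{\begin{aligned}
&-\frac{\lam^2}{\ka^2}\Delta f=(1-f^2-|\bA|^2)f&&\text{in }\Om,\\
&\lam^2\curl^2\bA+f^2\bA=\bz&&\text{in }\Om,\\
&\frac{\p f}{\p\nu}=0,\quad \lam(\curl\bA)_T=\mB_T&&\text{on }\p\Om.
\end{aligned}\right.
\end{equation}
Here $\lam$ is the penetration length, $\ka$ is the Ginzburg-Landau parameter,
$\nu$ is the unit outer normal, and the subscript $T$ denotes the tangential
component. A \emph{Meissner solution} is a solution with $f>0$ on $\Ob$ and
$\nu\cdot\bA=0$ on $\p\Om$. In terms of $\bH=\lam\curl\bA$ the problem reads
\begin{equation}\label{eqfH}
\left\{\begin{aligned}
&-\frac{\lam^2}{\ka^2}\Delta f=(1-f^2-\lam^2f^{-4}|\curl\bH|^2)f&&\text{in }\Om,\\
&\lam^2\curl(f^{-2}\curl\bH)+\bH=\bz&&\text{in }\Om,\\
&\frac{\p f}{\p\nu}=0,\quad \bH_T=\mB_T&&\text{on }\p\Om,
\end{aligned}\right.
\end{equation}
and the conditions for a Meissner solution are $f>0$ and $\nu\cdot\curl\bH=0$.

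Throughout the paper $0<\al<1$ is fixed, and we assume the following.
\begin{itemize}
\item[$(O)$] $\Om$ is a bounded domain in $\R^3$ with a $C^{3+\al}$ boundary.
\item[$(B)$] $\mB_T\in C^{2+\al}(\p\Om,\R^3)$ is tangential,
$\nu\cdot\curl\mB_T=0$ on $\p\Om$, and $\|\mB_T\|_{C^0(\p\Om)}<\sqrt{5/18}$.
\end{itemize}
The potential energy is convex on the open convex set
\[
\mK=\Big\{(f,\bA)\in\R\times\R^3:\ f>\sqrt{\tfrac13+|\bA|^2}\Big\}.
\]
As in \cite{P}, $\mathbb K(\Om)$ denotes the set of pairs
$(f,\bA)\in C^{2+\al}(\Ob,\R\times\R^3)$ with values in $\mK$, and
$\mathbb U(\Om)$ the set of pairs $(f,\bH)\in C^{2+\al}(\Ob,\R\times\R^3)$ such
that $(f,-\lam f^{-2}\curl\bH)\in\mathbb K(\Om)$.

\subsubsection{The limit $\ka\to\infty$}

Dropping the term $\Delta f$ from \eqref{eqfA} gives $f^2=1-|\bA|^2$ and
\begin{equation}\label{eqA}
\left\{\begin{aligned}
&\lam^2\curl^2\bA+a(\bA)=\bz&&\text{in }\Om,\\
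&\lam(\curl\bA)_T=\mB_T&&\text{on }\p\Om,
\end{aligned}\right.
\qquad\text{where }a(\bA)=(1-|\bA|^2)\bA.
\end{equation}
The pair $((1-|\bA|^2)^{1/2},\bA)$ lies in $\mK$ exactly when $|\bA|<1/\sqrt3$.
Problem \eqref{eqA} was studied by Chapman \cite{C} and by Pan and Kwek
\cite{PK} in two dimensions, and by Monneau \cite{Mon}, Bates and Pan
\cite{BaP}, and Lieberman and Pan \cite{LiP} in three dimensions. Bates and Pan
showed that under $(B)$ it has a solution with $|\bA|<1/\sqrt3$ for small
$\lam$, provided $\Om$ is simply-connected, has no holes, and is of class $C^4$.

The passage from \eqref{eqfA} to \eqref{eqA} was justified in two dimensions by
Bonnet, Chapman and Monneau \cite{BCM}. In three dimensions it is the main
theorem of Pan \cite[Theorem 4.9]{P}: if $(O)$ and $(B)$ hold and $\Om$ is
simply-connected and without holes, then for small $\lam$ and large $\ka$
problem \eqref{eqfA} has a unique solution in $\mathbb K(\Om)$; it is a Meissner
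solution, and it converges uniformly as $\ka\to\infty$ to the pair determined by
a solution of \eqref{eqA}. Vortexless local minimizers of the full
three-dimensional energy, in a weaker range of fields, were constructed by
Rom\'an \cite{R1,R2}.

The only proof of Pan's theorem that we know is the one in \cite{P}. It starts
from the results of \cite{BaP} and constructs solutions by continuation in the
boundary datum, using a priori Schauder estimates. It then estimates the error
in $L^2$, $H^1$ and $H^2$, and obtains uniform convergence by blow-up and by
uniqueness theorems in $\R^3$ and $\R^3_+$. Finally it compares the continuation
thresholds of the two problems. Our purpose is to replace this chain, including
the input from \cite{BaP}, by a direct construction.

\subsection{The mathematical difficulty and the method}

The limit $f_\infty$ need not satisfy the Neumann condition. This creates an
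error of height $\ka^{-1}$ in a layer of width $\ka^{-1}$, whose $L^2$ norm is
of order $\ka^{-3/2}$. In three dimensions that is also the $L^2$ norm of a bump
of height one in a ball of radius $\ka^{-1}$. Thus the energy estimate just
fails to give uniform convergence, and for the same reason it does not keep the
solution inside $\mK$.

In $L^q$ the layer has size $\ka^{-1-1/q}$ and the bump has size $\ka^{-3/q}$.
The layer is the smaller one as soon as $q>2$, so \emph{any} gain of
integrability removes the difficulty. We obtain the gain by writing \eqref{eqfA}
as a fixed point problem for a pointwise contraction followed by two resolvents
with constant coefficients. The iteration converges geometrically in $L^2$ and
grows at most geometrically in $L^4$. By H\"older's inequality it converges in
$L^q$ for some $q>2$, uniformly in $\ka$.

The ingredients have earlier sources. The set $\mK$ and the uniqueness argument
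come from \cite{BCM,P}. Solving a monotone equation by a contraction is due to
Zarantonello \cite{Z}, and gaining integrability by interpolation near $L^2$ is
the idea of Meyers \cite{Me} and Gr\"oger \cite{Gr}. The one-dimensional profile
behind the number $\sqrt{5/18}$ is classical, see \cite{C,PK}. For the linear
Maxwell system we use exponential weights in the manner of Agmon \cite{Ag}, and
we reduce to a scalar equation by the Helmholtz decomposition as in
Alberti \cite{Al}.

\subsection{Outlines}

Section \ref{S2} lists the classical estimates that we quote and applies them to
a linear Maxwell system. Section \ref{S3} solves \eqref{eqA} for small $\lam$.
Section \ref{S4} treats \eqref{eqfA}. Its central result is Proposition
\ref{PropConv}, which holds for every $\lam$ and does not depend on Lemma
\ref{LemUnif} or Section \ref{S3}. Pan's theorem follows as Theorem
\ref{ThmMain}.

\section{Preliminaries}\label{S2}

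\subsection{Spaces and classical estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $C^s$ for $C^s(\Ob)$, for
scalar and vector functions alike. The fields in $L^2$ with curl in $L^2$ form
the space $\mathcal H(\Om,\curl)$. The letter $M$ denotes a bounded field of
symmetric matrices with $M\ge mI$, $m>0$. We fix a function $d\in C^{3+\al}$
which is positive in $\Om$, equals the distance to $\p\Om$ near $\p\Om$, and
satisfies $|\nabla d|\le1$.

In the following three facts, $s$ is not an integer and $0<s\le1+\al$. Each
inequality includes the assertion that its left side is finite when its right
side is.

\smallskip
\noindent(E1) \emph{Div-curl estimates} (\cite{AS,BW}, \cite[Section 4.5]{Si}).
If $\bv\in L^2$, and $\nu\cdot\bv=0$ or $\bv_T=\bz$ on $\p\Om$, then
\begin{align*}
\|\bv\|_{W^{1,p}}&\le C(\|\dv\bv\|_p+\|\curl\bv\|_p+\|\bv\|_2),\qquad p=2,6,\\
\|\bv\|_{C^{1+s}}&\le C(\|\dv\bv\|_{C^s}+\|\curl\bv\|_{C^s}+\|\bv\|_2).
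\end{align*}
By subtracting an extension, the $C^{1+s}$ regularity also holds when
$\bv_T=\mB_T$.

\smallskip
\noindent(E2) \emph{The conormal problem} (\cite{Li}; \cite{SS} for $L^4$).
Suppose that $\phi\in H^1$ satisfies
\begin{equation}\label{conormal}
\int_\Om(M\nabla\phi-\bE)\cdot\nabla\eta\,dx=0\qquad\text{for all }\eta\in H^1.
\end{equation}
If $M\in C^s$, then
$\|\nabla\phi\|_{C^s}\le C(\Om,s,m,\|M\|_{C^s})\|\bE\|_{C^s}$.
If $M=I$, then $\|\nabla\phi\|_4\le C(\Om)\|\bE\|_4$.

\smallskip
\noindent(E3) \emph{The Neumann problem} (\cite{ADN,GT,Li}).
If $\phi\in H^1$ is a weak solution of $\Delta\phi=e$, $\p\phi/\p\nu=0$, then
$\|\phi\|_{W^{2,q}}\le C(\|e\|_q+\|\phi\|_q)$ for $2\le q<\infty$.
If $\phi\in H^2$ solves $M:D^2\phi=e$, $\p\phi/\p\nu=0$, with $M,e\in C^s$, then
$\phi\in C^{2+s}$.

\smallskip
For small $\lam$ we use dilated norms. Let $|v|_{s,U}$ be the $C^s$ norm of
$v(\lam\,\cdot)$ on $\lam^{-1}U$, let $|v|_s=|v|_{s,\Om}$, and put
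$\Om_r(x)=\{y\in\Om:|y-x|<r\}$. The domains $\lam^{-1}\Om$ are uniformly of
class $C^{3+\al}$. Hence, for $\lam\le\lam_1(\Om)\le1$, the usual inequalities
for products and compositions hold with constants independent of $\lam$. So do
the interpolation inequalities
\begin{equation}\label{interp}
\begin{aligned}
|v|_{1+\al}&\le C(\|v\|_\infty+\lam^{1+\al}[Dv]_\al),\\
|v|_\al&\le\delta|v|_{1+\al}
+C_\delta\sup_{x\in\Om}\lam^{-3/2}\|v\|_{L^2(\Om_\lam(x))},\qquad\delta>0,
\end{aligned}
\end{equation}
where $[\,\cdot\,]_\al$ is the ordinary H\"older seminorm on $\Om$. Likewise the
local Schauder estimates \cite[Sections 6.1, 6.7]{GT}, applied in
$\lam^{-1}\Om$, give for every solution $\phi\in C^{2+\al}$ of \eqref{conormal}
and every $x\in\Om$
\begin{equation}\label{local}
|\nabla\phi|_{1+\al,\Om_\lam(x)}\le
C\Big(\sup_{\Om_{2\lam}(x)}|\nabla\phi|+|\bE|_{1+\al,\Om_{2\lam}(x)}\Big),
\end{equation}
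where $C$ depends only on $\Om$, $\al$, $m$ and a bound for $|M|_{1+\al}$.

\subsection{Estimates for a linear Maxwell system}

Given $\bF\in L^2$ and $\bG\in C^1$, consider
\begin{equation}\label{lin}
\lam\curl\bB=\bK+\bG,\quad\lam\curl\bK+M\bB=\bF\quad\text{in }\Om,
\qquad\bK_T=\bz\quad\text{on }\p\Om.
\end{equation}
A solution is a field $\bB\in\mathcal H(\Om,\curl)$ such that, with
$\bK=\lam\curl\bB-\bG$,
\begin{equation}\label{weak}
\int_\Om\{\lam\bK\cdot\curl\bv+(M\bB-\bF)\cdot\bv\}\,dx=0
\qquad\text{for all }\bv\in\mathcal H(\Om,\curl).
\end{equation}
By the Lax-Milgram theorem there is exactly one solution, and
$\|\bB\|_2+\|\bK\|_2\le C(m)(\|\bF\|_2+\|\bG\|_2)$.

Write $\bB=\nabla\phi+\bw$, where $\nabla\phi$ is the orthogonal projection of
$\bB$ in $L^2$ onto the gradients. Then $\|\bw\|_2\le\|\bB\|_2$ and
\begin{equation}\label{split}
\begin{aligned}
\lam\curl\bK&=\bF-M\bB,&\dv\bK&=-\dv\bG,&\bK_T&=\bz,\\
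\lam\curl\bw&=\bK+\bG,&\dv\bw&=0,&\nu\cdot\bw&=0.
\end{aligned}
\end{equation}
Taking $\bv=\nabla\eta$ in \eqref{weak} shows that $\phi$ solves
\eqref{conormal} with $\bE=\bF-M\bw$.

\begin{Lem}\label{LemFix}
Let $\lam>0$, and let $\bB$ solve \eqref{lin}.
\begin{itemize}
\item[(i)] If $0<\be\le1/2$ and $M,\bF\in C^\be$, then
$\|\bB\|_{C^\be}\le C(\|\bF\|_{C^\be}+\|\bG\|_{C^1})$, where $C$ depends only on
$\Om$, $\lam$, $\be$, $m$ and a bound for $\|M\|_{C^\be}$.
\item[(ii)] If $M=I$ and $\bG=\bz$, then $\|\bB\|_2\le\|\bF\|_2$ and
$\|\bB\|_4\le C(\Om,\lam)\|\bF\|_4$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{split} and (E1) we have $\bK\in H^1\subset L^6$, and then
$\bw\in W^{1,6}\subset C^{1/2}$, with
$\|\bw\|_{C^{1/2}}\le C(\|\bF\|_2+\|\bG\|_{C^1})$. Now (E2) gives the $C^\be$ and
$L^4$ bounds for $\nabla\phi$. The $L^2$ bound in (ii) follows from \eqref{weak}
with $\bv=\bB$.
\end{proof}

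\begin{Lem}\label{LemUnif}
Let $\lam\le\lam_1(\Om)$ and $M,\bF,\bG\in C^{1+\al}$. Then the solution of
\eqref{lin} satisfies
\[
|\bB|_{1+\al}+|\bK|_{1+\al}\le C(|\bF|_{1+\al}+|\bG|_{1+\al}),
\]
where $C$ depends only on $\Om$, $\al$, $m$ and a bound for $|M|_{1+\al}$.
\end{Lem}

\begin{proof}
Lemma \ref{LemFix} gives $\bB\in C^{1/2}$. Then (E1) and (E2) give in turn
$\bK\in C^1$, $\bw\in C^{1+\al}$, $\nabla\phi\in C^{1+\al}$ and
$\bK\in C^{1+\al}$. So all the norms below are finite. Fix $x_0\in\Om$ and set
\[
X=|\bF|_{1+\al}+|\bG|_{1+\al},\qquad Y=X+|\bB|_\al+|\bK|_\al.
\]

{\it Step 1}. Take $\bv=\omega\bB$ in \eqref{weak}, where
$\omega=\exp(-\sqrt m\,|x-x_0|/\lam)$. Since
$\lam|\nabla\omega|\le\sqrt m\,\omega$, we get
\[
\int_\Om\omega(|\bK|^2+m|\bB|^2)\,dx\le
\int_\Om\omega(|\bF||\bB|+|\bG||\bK|+\sqrt m\,|\bB||\bK|)\,dx.
\]
The last term is at most half of the left side, and
$\int_\Om\omega\,dx\le C\lam^3$. Therefore
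\begin{equation}\label{mean}
\|\bB\|_{L^2(\Om_\lam(x_0))}+\|\bK\|_{L^2(\Om_\lam(x_0))}\le C\lam^{3/2}X.
\end{equation}

{\it Step 2}. By \eqref{split}, the curls and divergences of $\bK$ and $\bw$
have $C^\al$ norms at most $C\lam^{-1-\al}Y$. Hence (E1) yields
\[
\lam^{1+\al}([D\bK]_\al+[D\bw]_\al)\le CY,
\]
and $|\bK|_{1+\al}\le CY$ by \eqref{interp}. Next let
\[
\rho(x)=\bw(x_0)\cdot(x-x_0)+\tfrac12(x-x_0)\cdot D\bw(x_0)(x-x_0),
\qquad\tilde\bw=\bw-\nabla\rho.
\]
Then $\tilde\bw(x_0)=\bz$ and $[D\tilde\bw]_\al=[D\bw]_\al$. Moreover
$D\tilde\bw(x_0)$ is the antisymmetric part of $D\bw(x_0)$, so its norm is at
most $|\curl\bw(x_0)|\le CY/\lam$. It follows that
$|\tilde\bw|_{1+\al,\Om_{2\lam}(x_0)}\le CY$.

The function $\phi+\rho$ solves \eqref{conormal} with $\bE=\bF-M\tilde\bw$, and
its gradient $\bB-\tilde\bw$ is bounded by $CY$ on $\Om_{2\lam}(x_0)$. So
\eqref{local} gives $|\bB|_{1+\al,\Om_\lam(x_0)}\le CY$. As $x_0$ is arbitrary,
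\[
|\bB|_{1+\al}+|\bK|_{1+\al}\le C(X+|\bB|_\al+|\bK|_\al).
\]
We absorb the last two terms by \eqref{interp} and \eqref{mean}.
\end{proof}

\section{The Limiting System}\label{S3}

\subsection{The boundary layer}

For $z\in\R^3$ put $t=|z|^2/8$ and
\[
V(z)=\frac{z}{1+t},\qquad W(z)=DV(z)z=\frac{(1-t)z}{(1+t)^2}.
\]
Direct computation gives
\begin{equation}\label{profile}
DW(z)z=\frac{(1-6t+t^2)z}{(1+t)^3}=a(V(z)),\qquad|W|^2=|V|^2-\tfrac12|V|^4.
\end{equation}
Let $r_*$ be the smallest radius at which $|V|=1/\sqrt3$. By \eqref{profile},
$|W|$ has positive radial derivative for $|z|\le r_*$, and
$|W|^2=\frac13-\frac1{18}=\frac5{18}$ for $|z|=r_*$. Thus $W$ is a smooth
diffeomorphism of the ball $\{|z|<r_*\}$ onto the open ball of radius
$\sqrt{5/18}$, and it preserves directions.

\begin{Lem}\label{LemLayer}
There are constants $t_0<1/\sqrt3$ and $C$ such that, for each
$\lam\le\lam_1(\Om)$, there exist $\bA^0,\bH^0\in C^{2+\al}$ with
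$\bH^0_T=\mB_T$ on $\p\Om$ and
\[
\|\bA^0\|_\infty\le t_0,\quad|\bA^0|_{1+\al}\le C,\quad
|\bH^0-\lam\curl\bA^0|_{1+\al}+|\lam\curl\bH^0+a(\bA^0)|_{1+\al}\le C\lam.
\]
\end{Lem}

\begin{proof}
By $(B)$, the field $W^{-1}(\mB_T)$ is defined on $\p\Om$ and is tangential.
Extend it constantly along the normals, and multiply it by a cut-off function
with values in $[0,1]$ which equals one near $\p\Om$ and is supported in the
collar where $d$ is the distance. The resulting field $\zeta\in C^{2+\al}$ is
independent of $\lam$, and $\|\zeta\|_\infty<r_*$. With $n=\nabla d$, we have
$|n|=1$ and $n\cdot\zeta=0$ on the support of $\zeta$. Define
\[
z=e^{-d/\lam}\zeta,\qquad\bA^0=n\times V(z),\qquad\bH^0=W(z).
\]
Then $\bH^0=\mB_T$ on $\p\Om$. The first two bounds hold because
$|z|\le\|\zeta\|_\infty$ pointwise and $|e^{-d/\lam}|_{1+\al}\le C$.

Let $O(\lam)$ stand for terms whose norm $|\cdot|_{1+\al}$ is at most $C\lam$.
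We have $\lam\p_jn=O(\lam)$ and
$\lam\p_jz=-n_jz+\lam e^{-d/\lam}\p_j\zeta=-n_jz+O(\lam)$. Since $V(z)$ and
$W(z)$ are orthogonal to $n$, \eqref{profile} gives
\begin{align*}
\lam\curl\bA^0&=-n\times(n\times W(z))+O(\lam)=\bH^0+O(\lam),\\
\lam\curl\bH^0&=-n\times a(V(z))+O(\lam)=-a(\bA^0)+O(\lam).\qedhere
\end{align*}
\end{proof}

\subsection{Existence}

\begin{Prop}\label{PropLim}
There is $\lam_0(\Om,\mB_T)>0$ such that, for $0<\lam<\lam_0$, problem
\eqref{eqA} has a solution $\bA_\infty\in C^{2+\al}$ with
$\|\bA_\infty\|_\infty<1/\sqrt3$.
\end{Prop}

\begin{proof}
{\it Step 1}. Let $M=Da(\bA^0)=(1-|\bA^0|^2)I-2\bA^0\otimes\bA^0$. Then
$M\ge(1-3t_0^2)I$ and $|M|_{1+\al}\le C$. The remainder
\[
\bQ(\bB)=a(\bA^0+\bB)-a(\bA^0)-M\bB=-2(\bA^0\cdot\bB)\bB-|\bB|^2(\bA^0+\bB)
\]
vanishes at $\bB=\bz$. On the ball $|\bB|_{1+\al}\le r$, $r\le1$, it has
Lipschitz constant at most $Cr$ for the norm $|\cdot|_{1+\al}$. Send $\bB$ to
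the solution of \eqref{lin} with data
\[
\bG=\bH^0-\lam\curl\bA^0,\qquad\bF=-\lam\curl\bH^0-a(\bA^0)-\bQ(\bB).
\]
By Lemmas \ref{LemUnif} and \ref{LemLayer}, this map takes the ball of radius
$r$ into the ball of radius $C_1(\lam+r^2)$ and has Lipschitz constant at most
$C_1r$, with $C_1$ independent of $\lam$. For small $\lam$ it is therefore a
contraction of the ball of radius $r=2C_1\lam$.

Let $\bB$ be the fixed point, and put $\bA=\bA^0+\bB$ and $\bH=\bH^0+\bK$. These
fields belong to $C^{1+\al}$, and \eqref{lin} becomes
\[
\lam\curl\bA=\bH,\qquad\lam\curl\bH=-a(\bA),\qquad\bH_T=\mB_T,
\]
which is \eqref{eqA}. Also $\|\bA\|_\infty\le t_0+2C_1\lam<1/\sqrt3$ for small
$\lam$.

{\it Step 2}. On $\p\Om$ we have $\nu\cdot a(\bA)=-\lam\nu\cdot\curl\mB_T=0$,
so $\nu\cdot\bA=0$. Decompose $\bA=\nabla\phi+\bw$ as in Section \ref{S2}. Since
$\curl\bw=\bH/\lam\in C^{1+\al}$, (E1) gives $\bw\in C^{2+\al}$. Thus
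$\phi\in C^{2+\al}$ and $\p\phi/\p\nu=0$. The identity $\dv a(\bA)=0$ reads
\[
Da(\bA):D^2\phi=-Da(\bA):D\bw.
\]
The matrix $Da(\bA)$ is positive definite, and both it and the right side belong
to $C^{1+\al}$. By (E3), $\phi\in C^{3+\al}$, and so $\bA\in C^{2+\al}$.
\end{proof}

\section{BVP \eqref{eqfA}: Uniqueness, Existence and Convergence}\label{S4}

\subsection{Uniqueness}

For $u=(f,\bA)\in\R^4$ define
\[
\mN(u)=(\mN_1(u),\mN_2(u))=\big((f^2+|\bA|^2-1)f,\ f^2\bA\big).
\]
The matrix $D\mN(u)$ is symmetric, and for $v=(g,\bB)$
\begin{equation}\label{hess}
v\cdot D\mN(u)v=|f\bB+2g\bA|^2+(3f^2-3|\bA|^2-1)g^2.
\end{equation}
Hence $D\mN$ is positive definite on $\mK$.

\begin{Lem}\label{LemUniq}
Problem \eqref{eqfA} has at most one solution in $\mathbb K(\Om)$. Problem
\eqref{eqA} has at most one solution in $C^2$ with $\|\bA\|_\infty<1/\sqrt3$.
\end{Lem}

\begin{proof}
Let $u,u'$ be two solutions of \eqref{eqfA} in $\mathbb K(\Om)$. Subtracting the
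equations and testing with $(g,\bB)=u-u'$ gives
\[
\int_\Om\Big\{\frac{\lam^2}{\ka^2}|\nabla g|^2+\lam^2|\curl\bB|^2
+(\mN(u)-\mN(u'))\cdot(u-u')\Big\}dx=0.
\]
Since $\mK$ is convex, the last term is positive wherever $u\ne u'$. So $u=u'$.
For \eqref{eqA}, put $f=(1-|\bA|^2)^{1/2}$. Then $\mN_1$ vanishes on both
solutions, and the same identity holds without its first term.
\end{proof}

\subsection{The Neumann resolvent}

Let $R_\ep h$ be the solution $y$ of $y-\ep^2\Delta y=h$ in $\Om$,
$\p y/\p\nu=0$ on $\p\Om$.

\begin{Lem}\label{LemRes}
Let $p\in\{2,4\}$. Then $\|R_\ep h\|_p\le\|h\|_p$. If $h\in C^{2+\al}$ and $\ep$
is small, then $\|R_\ep h-h\|_p\le C(\Om,h)\ep^{1+1/p}$.
\end{Lem}

\begin{proof}
For the first bound, test the equation with $|y|^{p-2}y$. For the second,
$r=R_\ep h-h$ solves $r-\ep^2\Delta r=\ep^2\Delta h$ with
$\p r/\p\nu=-\p h/\p\nu$. The function $b=e^{-d/(2\ep)}$ satisfies
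$\p b/\p\nu=1/(2\ep)$ on $\p\Om$ and, for small $\ep$,
\[
\ep^2\Delta b=\big(\tfrac14|\nabla d|^2-\tfrac\ep2\Delta d\big)b\le b.
\]
The maximum principle gives
$|r|\le2\ep\|\nabla h\|_\infty b+\ep^2\|\Delta h\|_\infty$, and
$\|b\|_p\le C\ep^{1/p}$.
\end{proof}

\subsection{Existence and convergence}

\begin{Prop}\label{PropConv}
Fix $\lam>0$. Let $\bA_\infty\in C^{2+\al}$ solve \eqref{eqA} with
$\|\bA_\infty\|_\infty<1/\sqrt3$, and put $f_\infty=(1-|\bA_\infty|^2)^{1/2}$.
There exist positive constants $\be$, $C$ and $\ka_0$ such that, for
$\ka>\ka_0$, problem \eqref{eqfA} has a Meissner solution
$(f,\bA)\in\mathbb K(\Om)$ with $\curl\bA\in C^{2+\al}$ and
\begin{equation}\label{rate}
\|f-f_\infty\|_{C^\be}+\|\bA-\bA_\infty\|_{C^\be}\le C\ka^{-\be}.
\end{equation}
\end{Prop}

\begin{proof}
All constants in this proof are independent of $\ka$.

{\it Step 1. The fixed point problem.}
The values of $u_\infty=(f_\infty,\bA_\infty)$ form a compact subset of $\mK$.
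Choose a compact convex set $\Sigma\subset\mK$ which contains them in its
interior, and let $P:\R^4\to\Sigma$ be the nearest point projection. By
\eqref{hess} there are $\tau>0$ and $0<\theta<1$ such that
$0\le I-\tau D\mN\le\theta I$ on $\Sigma$. Since $P$ is $1$-Lipschitz, the map
\[
\Psi(u)=(\Psi_1(u),\Psi_2(u))=Pu-\tau\mN(Pu)
\]
is bounded and $\theta$-Lipschitz on $\R^4$. Note that
$\Psi_1(u_\infty)=f_\infty$.

Put $\ep=\sqrt\tau\,\lam/\ka$. Let $S\bF$ be the solution of
\[
\bB+\tau\lam^2\curl^2\bB=\bF\quad\text{in }\Om,\qquad
(\curl\bB)_T=\bz\quad\text{on }\p\Om,
\]
and let $T(h,\bF)=(R_\ep h,S\bF)$. We apply Lemma \ref{LemRes}, and Lemma
\ref{LemFix} (ii) with $\sqrt\tau\,\lam$ in place of $\lam$. They show that $T$
has norm at most $1$ on $L^2$, and at most $L$ on $L^4$, where $L\ge1$ is
independent of $\ep$.

Write $u=(f,\bA)=u_\infty+v$ and $v=(g,\bB)$. We shall solve
\begin{equation}\label{fix}
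f=R_\ep\Psi_1(u),\qquad\bB=S[\Psi_2(u)-\Psi_2(u_\infty)].
\end{equation}
If $u$ takes values in $\Sigma$, these equations say that
\[
-\frac{\lam^2}{\ka^2}\Delta f+\mN_1(u)=0,\qquad
\lam^2\curl^2\bB+\mN_2(u)-\mN_2(u_\infty)=\bz,
\]
with $\p f/\p\nu=0$ and $(\curl\bB)_T=\bz$. This is the weak form of
\eqref{eqfA}.

{\it Step 2. Convergence of the iteration in $L^q$.}
System \eqref{fix} can be written as
\[
v=\Phi(v):=T[\Psi(u_\infty+v)-\Psi(u_\infty)]+(R_\ep f_\infty-f_\infty,\bz).
\]
The map $\Phi$ is $\theta$-Lipschitz on $L^2$ and $L\theta$-Lipschitz on $L^4$.
So the iterates $v_0=0$, $v_{k+1}=\Phi(v_k)$ converge in $L^2$ to a fixed point
$v$. Lemma \ref{LemRes} bounds $v_1$, and we get
\[
\|v_{k+1}-v_k\|_2\le C\theta^k\ep^{3/2},\qquad
\|v_{k+1}-v_k\|_4\le C(L\theta)^k\ep^{5/4}.
\]
Choose $0<\be<1/4$ so small that $\theta L^{4\be}<1$, and define $q\in(2,4)$ by
$1/q=1/2-\be$. By H\"older's inequality,
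\[
\|v_{k+1}-v_k\|_q\le\|v_{k+1}-v_k\|_2^{1-4\be}\|v_{k+1}-v_k\|_4^{4\be}
\le C(\theta L^{4\be})^k\ep^{3/2-\be}.
\]
Summing over $k$ gives
\begin{equation}\label{Lq}
\|v\|_q\le C\ep^{3/2-\be}.
\end{equation}

{\it Step 3. Convergence of $f$.}
The first equation of \eqref{fix} gives
$\ep^2\Delta f=g-[\Psi_1(u)-\Psi_1(u_\infty)]$, so
$\ep^2\|\Delta f\|_q\le2\|v\|_q$. We apply (E3) to $f$ and use
$f_\infty\in C^2$ and \eqref{Lq}. For $\ep\le1$ this yields
\[
\|g\|_q+\ep^2\|g\|_{W^{2,q}}\le C\ep^{3/2-\be}.
\]
The embedding $W^{2,q}\subset C^\be$, dilated by the factor $\ep$, now gives
\begin{equation}\label{gsmall}
\|g\|_{C^\be}\le C\ep^{-\be-3/q}\big(\|g\|_q+\ep^2\|g\|_{W^{2,q}}\big)
\le C\ep^\be,
\end{equation}
because $\be+3/q=3/2-2\be$.

{\it Step 4. Convergence of $\bA$ and removal of the projection.}
For small $\ep$, \eqref{gsmall} shows that $f\ge1/2$ and $\|f\|_{C^\be}\le C$.
Let $\bB'$ solve the linear problem \eqref{lin} with
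\[
M=f^2I,\qquad\bG=\bz,\qquad\bF=(f_\infty^2-f^2)\bA_\infty.
\]
Lemma \ref{LemFix} (i) and \eqref{gsmall} give $\|\bB'\|_{C^\be}\le C\ep^\be$.
Hence $u'=(f,\bA_\infty+\bB')$ takes values in $\Sigma$ when $\ep$ is small. The
equation for $\bB'$ is $\lam^2\curl^2\bB'+\mN_2(u')-\mN_2(u_\infty)=\bz$, with
$(\curl\bB')_T=\bz$. Since $Pu'=u'$, it is equivalent to
\[
\bB'=S[\Psi_2(u')-\Psi_2(u_\infty)].
\]
The pairs $u$ and $u'$ have the same first component. Comparing with \eqref{fix}
we find $\|\bB-\bB'\|_2\le\theta\|\bB-\bB'\|_2$, so $u=u'$. Therefore $u$ takes
values in $\Sigma$, is a weak solution of \eqref{eqfA}, and satisfies
\eqref{rate}.

{\it Step 5. Regularity.}
The field $\bH=\lam\curl\bA$ satisfies
\[
\lam\curl\bH=-f^2\bA,\qquad\dv\bH=0,\qquad\bH_T=\mB_T.
\]
Suppose that $f,\bA\in C^s$, where $0<s\le1+\al$ is not an integer. Then
$f\in C^{2+s}$ by (E3), and $\bH\in C^{1+s}$ by (E1). Next,
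$\dv(f^2\bA)=0$ in $\Om$ and $\nu\cdot f^2\bA=-\lam\nu\cdot\curl\mB_T=0$ on
$\p\Om$. Thus
\[
\dv\bA=-2f^{-1}\nabla f\cdot\bA\in C^s,\qquad\curl\bA\in C^s,\qquad
\nu\cdot\bA=0,
\]
and $\bA\in C^{1+s}$ by (E1). Using this with $s=\be$, then $s=\al$, then
$s=1+\al$, we obtain $f,\bA,\bH\in C^{2+\al}$. So $(f,\bA)$ is a Meissner
solution in $\mathbb K(\Om)$.
\end{proof}

We can now prove \cite[Theorem 4.9]{P}, without its topological hypotheses and
with a rate.

\begin{Thm}\label{ThmMain}
Assume $(O)$ and $(B)$. There is $\lam_0=\lam_0(\Om,\mB_T)>0$, and for each
$0<\lam<\lam_0$ there is $\ka_0=\ka_0(\Om,\mB_T,\lam)>0$, with the following
properties.
\begin{itemize}
\item[(i)] For every $\ka>\ka_0$, problem \eqref{eqfA} has exactly one solution
$(f_\ka,\bA_\ka)$ in $\mathbb K(\Om)$, and it is a classical Meissner solution.
With $\bH_\ka=\lam\curl\bA_\ka$, the pair $(f_\ka,\bH_\ka)$ belongs to
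$\mathbb U(\Om)$ and is a Meissner solution of \eqref{eqfH}.
\item[(ii)] Problem \eqref{eqA} has exactly one solution
$\bA_\infty\in C^{2+\al}(\Ob,\R^3)$ with $\|\bA_\infty\|_\infty<1/\sqrt3$. Let
$f_\infty=(1-|\bA_\infty|^2)^{1/2}$. Then
$(f_\ka,\bA_\ka)\to(f_\infty,\bA_\infty)$ uniformly on $\Ob$ as $\ka\to\infty$.
More precisely, \eqref{rate} holds with constants $\be,C>0$ depending on $\Om$,
$\mB_T$ and $\lam$.
\end{itemize}
\end{Thm}

\begin{proof}
Proposition \ref{PropLim} provides $\lam_0$ and $\bA_\infty$. Proposition
\ref{PropConv} provides $\ka_0$, the solution $(f_\ka,\bA_\ka)$ and the estimate
\eqref{rate}. Both uniqueness assertions are Lemma \ref{LemUniq}. Finally
$\bH_\ka\in C^{2+\al}$ and $\bA_\ka=-\lam f_\ka^{-2}\curl\bH_\ka$, so
$(f_\ka,\bH_\ka)\in\mathbb U(\Om)$ and $\nu\cdot\curl\bH_\ka=0$ on $\p\Om$.
Inserting this formula for $\bA_\ka$ into the first equation of \eqref{eqfA}
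and into $\bH_\ka=\lam\curl\bA_\ka$ gives \eqref{eqfH}.
\end{proof}

\begin{Rem}
Summing the $L^2$ bounds in Step 2 of the proof of Proposition \ref{PropConv}
also gives $\|f_\ka-f_\infty\|_2+\|\bA_\ka-\bA_\infty\|_2\le C\ka^{-3/2}$, in
agreement with \cite[Proposition 4.7]{P}. We do not claim that the exponent
$\be$ in \eqref{rate} is sharp. Like \cite[Theorem 4.9]{P}, Theorem
\ref{ThmMain} concerns the problem in $\Om$ with prescribed $\mB_T$. Matching
with an exterior field is a separate question, for which see
\cite[Sections 5--7]{P}.
\end{Rem}

\end{document}
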